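# Edge Diffraction to All Orders, Curved Vertices and the Cardioid Billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a trace formula for a particle in a smooth potential, confined to a planar domain with curved corners and inward cusps. A periodic orbit may hit any number of vertices. If it is nondegenerate and avoids grazing and optical-boundary directions, its contribution has a complete expansion in powers of $\hbar^{1/q}$, without logarithms. The integer $q$ is fixed by the shape of the walls. The first term is the formula of Bruus and Whelan. At a semicubical cusp the next term is of relative order $\hbar^{1/2}$, and we find it in closed form. For the cardioid billiard it enlarges the shortest diffractive peak by an amount consistent with published numerics. It also makes diffractive orbits contribute to the odd spectrum, and we obtain the amplitudes of the two shortest ones.

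## I. Introduction

Gutzwiller's trace formula [1] expresses the density of states through periodic orbits. When the boundary has vertices one must add orbits that hit a vertex and leave it in an arbitrary direction. Keller's theory [2] weights each such encounter with the diffraction constant of Sommerfeld's wedge [3]. Trace formulae built on this rule were given in Refs. [4,5]. Bruus and Whelan [6] derived one for any number of vertices in a potential and applied it to the cardioid billiard. Their derivation assumes Keller's form of the Green function and replaces each vertex by its tangent wedge. For the cardioid they found no diffractive term in the odd spectrum. They also observed small departures from the formula, which they attributed to the shape of the cusp.

The theory has since been extended in several directions. Approximations valid near optical boundaries are given in Refs. [7,8]. The leading singularity of the wave trace has been established rigorously on flat surfaces with cone points [9,10] and on conic manifolds [11], and there is a trace formula for potentials singular along a hypersurface [12]. The conic results reach polygons by doubling, which fails for curved walls.

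For curved corners, propagation of singularities is understood [13]. Gérard and Lebeau [14] expanded the wave diffracted by an analytic corner, and Burq [15] found the resonances of a ray trapped by such a corner. Formal diffraction coefficients are known for curved wedges [16] and for weaker singularities of a contour [17,18]. To our knowledge none of this work proves a trace formula for curved vertices. Nor does it give the correction at the cusp of the cardioid, where the curvature is unbounded.

We do both here. The main idea is that the diffraction constant can be measured at any distance from the vertex, with the same result to all orders in $\hbar$. At a distance only slightly larger than a wavelength, the bending of the walls and the variation of the potential are regular perturbations.

Section II contains the proof of the trace formula, Eqs. (19)–(21). In Section III we calculate the correction at a cusp and classify the short orbits of the cardioid. Section IV gives the consequences for its even and odd spectra, and Section V is the conclusion.

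## II. Trace Formula for Diffractive Orbits

We use the standard semiclassical calculus [19], WKB solutions with transversal reflections, and two published theorems stated below. A quantity is *negligible* if its norm is smaller than every power of the semiclassical parameter. The sign $\equiv$ means equality up to such a term.

### A. Vertices and Rays

Let $H=-\hbar^2\Delta+V$ act in a bounded planar domain with Dirichlet or Neumann conditions. The potential is real and smooth on the plane. The boundary is smooth except at finitely many vertices, and at each of them $p^2=E-V>0$. In polar coordinates about a vertex the domain is

$$\theta_-(r)<\theta<\theta_+(r),\qquad \theta_\pm(0)=\pm\alpha/2,\qquad 0<\alpha\le2\pi, \tag{1}$$

where $\theta_\pm$ are smooth functions of $r^{1/q}$ for some positive integer $q$. A corner with smooth faces has $q=1$. The cusp of the cardioid has $\alpha=2\pi$ and $q=2$.

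We straighten the faces. With $\alpha(r)=\theta_+-\theta_-$, define new polar coordinates by

$$\frac{\alpha\rho^2}{2}=\int_0^r\alpha(s)\,s\,ds,\qquad \phi=\frac{\alpha}{\alpha(r)}\Big(\theta-\frac{\theta_++\theta_-}{2}\Big). \tag{2}$$

This map preserves area and takes the domain to the sector $|\phi|<\alpha/2$. In the corresponding Cartesian coordinates $y$, the quadratic form of $H$ is

$$\int\big(\hbar^2\,\nabla\bar u\cdot K\nabla u+V|u|^2\big)\,dy. \tag{3}$$

Here $K-I$ and $V-V(0)$ are smooth functions of $(\rho^{1/q},\phi)$ which vanish at $\rho=0$.

Away from the vertices, a *ray* is a generalized bicharacteristic [20], so it may reflect, graze or glide. A ray that reaches a vertex may leave it, without delay, along any ray of the same energy. We regard rays as continuous curves in the energy shell, after identifying incident with reflected momenta and identifying all momenta over a vertex.

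Let $\xi$ be the momentum conjugate to $y$. The function $a=y\cdot\xi$ is continuous at reflections, since $y\cdot\partial_y$ is tangent to the faces. Near a vertex $\dot a=2p^2+o(1)\ge p^2$ along every ray. A limit of rays therefore cannot linger at a vertex, and the rays of a given duration form a compact set.

Let $\theta'$ and $\theta$ be the polar angles of an arriving and a departing ray, and put $\nu=\alpha/\pi$. Sommerfeld's constant, normalised as in Ref. [6], is

$$d_0=-\frac{2\sin(\pi/\nu)}{\nu}\left\{\frac1{\cos\frac\pi\nu-\cos\frac{\theta-\theta'}\nu}\pm\frac1{\cos\frac\pi\nu+\cos\frac{\theta+\theta'}\nu}\right\}, \tag{4}$$

with the upper sign for Neumann conditions. We call a closed ray *regular* if the following hold.

1. It meets the smooth boundary transversally.
2. At every vertex $|\theta|,|\theta'|<\alpha/2$, and neither denominator in Eq. (4) vanishes.
3. If it meets no vertex, its monodromy matrix has no eigenvalue 1. Otherwise $J_i\neq0$ on each leg between successive vertices. Here $J_i$ is the modulus of the derivative of the final transverse position with respect to the initial transverse momentum.

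### B. Waves Near a Vertex

We examine a vertex on a length scale $\lambda$ by setting

$$Y=y/\lambda,\qquad h=\hbar/\lambda,\qquad \epsilon=\lambda^{1/q}.$$

We keep the coefficients of Eq. (3) for $|Y|\le R$, and cut them off smoothly to $I$ and $V(0)$ for $|Y|\ge2R$. This gives a model operator on the infinite sector, still called $H$, with semiclassical parameter $h$. Its coefficients are smooth in $\epsilon$, down to $\epsilon=0$. We fix $R$ large and then take $\epsilon$ small.

Let $U(t)=e^{-itH/h}$, and let $g$ be a smooth cutoff supported near $E$ and equal to 1 close to $E$. The operator $g(H)U(t)$ is a superposition of the wave propagators $\cos(\tau\sqrt{H+C}/h)$, in which times $|\tau|>C'|t|+\delta$ have negligible weight for every $\delta>0$. It therefore has finite speed of propagation, up to negligible terms. For bounded times it does not feel the cutoff at $R$.

The operator $A=-ih(Y\cdot\nabla+1)$ generates dilations, which preserve the form domain for either boundary condition. The dilated coefficients are smooth in the dilation parameter. Hence all iterated commutators of $A/h$ with $H$ are uniformly bounded relative to the form. By the Helffer–Sjöstrand formula, those with $g(H)$ are uniformly bounded operators. Also

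$$\frac ih[H,A]=2\big(H-V(0)\big)+O(\epsilon) \tag{5}$$

in the sense of forms.

We say that $u$ is *confined* to a set of values of $A$ if its spectral projection on the complement is negligible. An operator with bounded iterated commutators with $A/h$ enlarges this set by an arbitrarily small amount.

We use Theorem 1.1 of Hunziker, Sigal and Soffer [21]. Suppose all iterated commutators of $\mathcal A$ with $C_0^\infty$ functions of $H$ are bounded, and $i[H,\mathcal A]\ge\vartheta_0>0$ on the spectral subspace of an open interval containing $\operatorname{supp}g$. Then for $0<\vartheta<\vartheta_0$ and every $m$,

$$\big\|1(\mathcal A\le a_0+\vartheta t)\,e^{-itH}g(H)\,1(\mathcal A\ge a_0)\big\|\le C_mt^{-m},$$

uniformly in $a_0$. We apply this to $\mathcal A=A/h$ at time $t/h$. Applying it to direct sums over sequences of $(h,\epsilon)$ shows that the constants are uniform. For every $b>0$ and $t\ge0$ we obtain

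$$u\text{ confined to }A\ge a_0\quad\Longrightarrow\quad g(H)U(t)u\text{ confined to }A\ge a_0-b+p^2t. \tag{6}$$

The theorem gives this for $t\ge h^{1/2}$. For smaller $t$ the $m$th commutator of $g(H)U(t)$ with $A/h$ is $O(h^{-m/2})$, and the gap $b/h$ gives the same conclusion.

By a *wave* we mean a local solution of $(H-ih\partial_t)u\equiv0$ which satisfies the boundary condition and contains only energies close to $E$. We require it to be defined for all $t$, with $\|u\|_1=\|u\|+\|h\nabla u\|$ bounded by a power of $1/h$. For a smooth radial cutoff $\chi$ supported in $|Y|<\delta$ and constant near the vertex, we claim that

$$\chi u\text{ is confined to }|A|\le C\delta. \tag{7}$$

To prove this, let $B=\omega(A)\chi$, where $\omega$ is smooth, vanishes on $[-b,b]$ and is constant at infinity. We write $\omega(A)$ as a Fourier integral over dilations and keep only dilation factors between $1/2$ and 2. This changes it negligibly and makes it preserve the form domain. Let $\tilde B$ be of the same kind, with cutoffs equal to 1 on the supports of those of $B$.

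Test the equation against $B^*Bu$ and take suprema over $t$ in all norms. Bernstein's inequality gives $\|h\partial_tBu\|\le C\|Bu\|$, and the commutator expansion of $[H,B]$ has a factor $h$. This gives the first of the inequalities

$$\|Bu\|_1^2\le C\|Bu\|^2+Ch\|\tilde Bu\|_1^2,\qquad b\|Bu\|\le\|ABu\|\le(2\delta+h)\|Bu\|_1, \tag{8}$$

which hold up to negligible terms. The second follows from the support of $\omega$ and the definition of $A$. If $b/\delta$ is large, they imply $\|Bu\|_1^2\le Ch\|\tilde Bu\|_1^2+O(h^\infty)$. Iteration with nested cutoffs proves Eq. (7).

The second theorem we use is that of Melrose and Sjöstrand, in its semiclassical form [20]. Away from the vertices, the wavefront set $\mathrm{WF}(u)$ of a wave is a union of rays. For an initial value problem these rays start in the wavefront set of the data. We count a vertex as part of $\mathrm{WF}(u)$ at time $t_0$ unless $u$ is negligible near it for $t$ near $t_0$.

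We now show, at fixed $\epsilon$, that *if a vertex belongs to $\mathrm{WF}(u)$ at time $t_0$, then a ray lying in $\mathrm{WF}(u)$ arrives there at time $t_0$.*

Suppose that no such ray exists. A point of $\mathrm{WF}(u)$ with $Y\ne0$ and $a\le0$ can be followed backwards for a fixed time without meeting the vertex, because $a$ then decreases. If such points accumulated at the vertex at time $t_0$, a limit of these rays would arrive there. So for some $\delta$ we have $a>0$ on $\mathrm{WF}(u)$ whenever $0<|Y|\le\delta$ and $|t-t_0|\le\delta$.

Let $\chi$ equal 1 near the vertex and be supported in $|Y|<\delta$. In the Neumann case give it zero normal derivative. Then $w=\chi u$ satisfies $(H-ih\partial_t)w\equiv F$, with $F=[H,\chi]u$. Since $\mathrm{WF}(u)$ is closed, $F(t)$ is confined to $A\ge3b$ for these times, for some $0<b<p^2\delta/20$. By Eq. (7) near the vertex and the sign of $a$ elsewhere, $w(t)$ is confined to $A\ge-b$.

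Duhamel's formula from time $t_0-\delta/2$, together with Eq. (6), now confines $g(H)w(t)$ to $A\ge2b$ for $|t-t_0|<\delta/4$. The remainder is

$$(1-g(H))w\equiv(1-g(H))(H-ih\partial_t)^{-1}F.$$

This is a convolution in time. Its kernel decays rapidly in $|t|/h$, as do the commutators of the kernel with $A/h$. The remainder is therefore also confined to $A\ge2b$. For a radial cutoff $\chi_0$ of small enough support, $\chi_0u$ is thus confined to $A\ge b$ and, by Eq. (7), to $|A|\le b/2$. It is negligible, which proves the assertion.

For the original operator we use three kinds of *cutoff*: semiclassical pseudodifferential operators in the interior, tangential ones at the smooth boundary, and radial functions at the vertices. The two propagation results and compactness give

$$B_1\,g(H)\,e^{-itH/\hbar}B_2\equiv0 \tag{9}$$

if no ray of energy $E$ and duration $\tau$ leads from the support of $B_2$ to that of $B_1$. Here $t$ is close to $\tau$ and $g$ is supported close to $E$.

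### C. The Diffraction Constant

We return to the model operator. The angles $(\theta,\theta')$ range over a compact set satisfying condition 2 above.

Put $n=(\cos\theta,\sin\theta)$. Let $e_\theta$ be the WKB solution of $(E-H)e_\theta\equiv0$ in a full disc about the vertex, ignoring the walls, which equals 1 on the line $x\cdot n=0$ and has momentum $-pn$ at the vertex. This function does not depend on the scale $\lambda$. In the variable $X=x/\lambda$ it is smooth in $\epsilon$.

We launch it from the source

$$j_\theta=\chi_\perp(X\cdot n^\perp/b)\,\big[E-H,\chi_\parallel(X\cdot n)\big]e_\theta . \tag{10}$$

Here $\chi_\parallel$ equals 1 below 1 and vanishes above 2. The even function $\chi_\perp$ equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. The constant $b$ is small enough that the source avoids the walls. With $T_0=20/p$, define

$$G=-\frac ih\int_0^{T_0}e^{iEt/h}g(H)U(t)\,dt,\qquad u_\theta=Gj_\theta,\qquad f(h,\epsilon)=\frac1{h^2}\int j_\theta\,u_{\theta'}\,dX. \tag{11}$$

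The source is confined to $-3p\le A\le-p/3$. By Eq. (6),

$$(E-H)u_\theta\equiv j_\theta-v_\theta,\qquad v_\theta=e^{iET_0/h}g(H)U(T_0)j_\theta, \tag{12}$$

with $u_\theta$ confined to $A\ge-4p$ and $v_\theta$ to $A\ge16p$. Complex conjugation reverses the sign of $A$. An integral $\int uv$ is therefore negligible whenever the range of $A$ for $u$ is separated from the negative of its range for $v$. In particular, replacing $T_0$ by any value in $[T_0/2,T_0]$ changes $f$ negligibly.

The function $f$ has two properties. First, it is smooth in $(\epsilon,\theta,\theta',E)$, and each derivative is bounded by a power of $1/h$. This follows from the Helffer–Sjöstrand formula, since the resolvent is smooth in $\epsilon$. Second,

$$f(h,\epsilon)\equiv f(sh,s^{-1/q}\epsilon),\qquad 1\le s\le2, \tag{13}$$

uniformly in all the parameters.

To prove Eq. (13), note that its right side describes the same physical problem on the scale $\lambda/s$. The changes in $R$ and $T_0$ are negligible, and $h^{-2}dX=\hbar^{-2}dx$ does not depend on the scale. So the only change is that the cutoffs in Eq. (10) are evaluated at $sX$. Mark the new cutoffs and sources with a tilde, and put $w=\tilde\chi_\perp(\chi_\parallel-\tilde\chi_\parallel)e_{\theta'}$. Then

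$$j_{\theta'}-\tilde j_{\theta'}\equiv(E-H)w+j'',$$

where $j''$ is $e_{\theta'}$ times an amplitude supported in $b/2\le|X\cdot n'^\perp|\le2b$.

As in Eq. (12), $G(E-H)w$ is the sum of a term confined to $A<0$ and a term confined to $A\ge16p$. Both pair negligibly with $j_\theta$.

The rays from $j''$ miss the vertex. At $\epsilon=0$ they stay at a distance at least $b/2$ from it and reflect transversally. Unfolded, each is a straight line sweeping out the angle $\pi$. It can leave in the direction $\theta$ only if $\theta'\pm\pi$ folds back to $\theta$, which is the condition that a denominator in Eq. (4) vanish. These rays therefore avoid the wavefront set of $\bar j_\theta$, and by continuity they still do so for small $\epsilon$. Geometrical optics then gives $\int j_\theta\,Gj''\equiv0$, uniformly in $\epsilon$.

We may thus replace $j_{\theta'}$ by $\tilde j_{\theta'}$. Since $G$ has a symmetric kernel, the same argument replaces $j_\theta$ by $\tilde j_\theta$. This proves Eq. (13).

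By interpolation with the polynomial bounds, Eq. (13) may be differentiated. The Taylor coefficients $f_j(h)=\partial_\epsilon^jf(h,0)/j!$ therefore satisfy

$$h^{-j/q}f_j(h)\equiv(sh)^{-j/q}f_j(sh).$$

Summing over dyadic intervals of $h$ shows that $f_j(h)\equiv d_jh^{j/q}$, with $d_j$ a smooth function of $(\theta,\theta',E)$.

Now fix a small $\lambda_0$ and define $d=f(\hbar/\lambda_0,\lambda_0^{1/q})$. For any $0<\delta<1$, iterating Eq. (13) gives $d\equiv f(\hbar^\delta,\hbar^{(1-\delta)/q})$. Taylor's formula in $\epsilon$ with $m$ terms gives $\sum_{j<m}d_j\hbar^{j/q}$. The remainder is $O(\hbar^{m(1-\delta)/q-\delta N_m})$, where $N_m$ does not depend on $\delta$. Since $\delta$ is arbitrary,

$$d(\theta,\theta';\hbar)\sim\sum_{j\ge0}d_j(\theta,\theta',E)\,\hbar^{j/q}, \tag{14}$$

and the expansion can be differentiated. Each $d_j$ depends on finitely many Taylor coefficients of $\theta_\pm$ and $V$ at the vertex.

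We next relate $d$ to the scattered wave, in the original variables. The map $c\mapsto\int c(\theta)e_\theta\,d\theta$ is an elliptic Fourier integral operator onto the microlocal solutions of energy $E$ near an incoming ray. Its transpose takes an outgoing solution $u$ to the function $\int j_\theta u\,dx$ of $\theta$, and is also elliptic. By Egorov's theorem, multiplication by a smooth function $F(\theta)$ corresponds in either case to a pseudodifferential operator $\hat F$ on solutions. On rays through the vertex, its principal symbol is $F$ evaluated at the angle of the ray.

Let $G_f$ be the outgoing Green function without the walls. Integration by parts gives $\int j_\theta\,G_f(x,0)\,dx\equiv e_\theta(0)=1$, while $\int j_\theta u_{\theta'}dx=\hbar^2d(\theta,\theta')$ by definition. The source $\int c\,j_{\theta'}d\theta'$ launches the solution $v=\int c\,e_{\theta'}d\theta'$, and the resulting field is $\int c\,u_{\theta'}d\theta'$. So if $d$ were a product $F_1(\theta)F_2(\theta')$, the vertex would act as

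$$v\longmapsto\hbar^2\,(\hat F_2v)(0)\;\hat F_1G_f(\cdot,0). \tag{15}$$

In general, a Fourier expansion of $d$ makes the vertex operator a rapidly convergent sum of such terms. This is Keller's rule with all its corrections.

Finally, at $\epsilon=0$ let $\psi_{\theta'}$ be Sommerfeld's solution for an incident plane wave. The wavefront set of $u_{\theta'}-\psi_{\theta'}$ contains no ray aimed at the vertex. By Section II B the difference is negligible near the vertex, and hence along the outgoing ray. So the first coefficient in Eq. (14) is indeed Eq. (4).

### D. Evaluation of the Trace

We now work in the whole domain, with $U(t)=e^{-itH/\hbar}$. Let $T>0$, and suppose that the closed rays of energy $E$ and period $T$ are regular and finite in number. We localise the trace with a microlocal partition of unity, as in Refs. [9,11,22], and evaluate it with transfer operators, as in Ref. [23].

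Choose a large integer $N$ and put $\tau=T/N$. Choose cutoffs $B_l$ of small support with $\sum_lB_l\,g(H)\equiv g(H)$. For $t$ near $T$, set $W=g(H)U(t/N)$. Then

$$\operatorname{Tr}W^N\equiv\sum_w\operatorname{Tr}\big(WB_{w_{N-1}}\cdots WB_{w_0}\big), \tag{16}$$

where $w$ runs over words of length $N$. The rank of $g(H)$ is $O(\hbar^{-2})$. By Eq. (9), a word is negligible unless the supports of each cyclically consecutive pair of letters are joined by a ray of duration $\tau$. We call the remaining words *admissible*.

If the partition is fine enough, compactness shows that the letters of an admissible word lie close to the points $\gamma(s+j\tau)$ of some closed ray $\gamma$ of period $T$. For large $N$ every leg is sampled, so the word determines $\gamma$, and it determines the phase $s$ up to a small error. If there is no closed ray, the trace is negligible.

Fix $\gamma$, with $\gamma(0)$ in the interior. Let $r_\gamma$ be the ratio of $T$ to its primitive period. Let $\mathcal P$ be the set of letters whose supports meet $\gamma([0,5\tau])$, and put $\Theta=\sum_{l\in\mathcal P}B_l$. For admissible words near $\gamma$ define

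$$m(w)=1_{\mathcal P}(w_1)-1_{\mathcal P}(w_0)\quad\text{if }|s|\le2\tau,\qquad m(w)=0\quad\text{otherwise}.$$

The sum of $m$ over the $N$ cyclic shifts of a word telescopes to 1 for each passage through $\gamma(0)$, so it equals $r_\gamma$. The traces are invariant under shifts. We may therefore weight the words near $\gamma$ by $Nm(w)/r_\gamma$.

The weight vanishes unless $s$ is close to $[-\tau,0]$. Hence the condition of being near $\gamma$ with $|s|\le2\tau$ can be imposed one letter at a time. At $j=0$, and at one position $j$ shortly before and one shortly after each vertex, we require $w_j$ to lie near $\gamma([j\tau-2\tau,j\tau+2\tau])$. Restoring the inadmissible words and summing over letters, we find that $\gamma$ contributes

$$\frac N{r_\gamma}\operatorname{Tr}\big(\mathcal W\,[\Theta,W]\big). \tag{17}$$

Here $\mathcal W$ is $W^{N-1}$ with interior cutoffs inserted at the chosen positions. They equal 1 wherever the paths contributing to Eq. (17) cross them.

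Near each of these positions, conjugate $H$ microlocally to $-i\hbar\partial_z$. The propagator between two such neighbourhoods commutes with $H$, so its kernel has the form

$$\frac1{2\pi\hbar}\int e^{iE'(z-z'-t)/\hbar}M(E')\,dE'.$$

The transfer operator $M(E')$ carries microlocal solutions of energy $E'$ from one neighbourhood to the next. Along a leg it is given by geometrical optics. Across a vertex it is the operator described by Eq. (15), as one sees by integrating over $t$ to form $G$.

Let $t_\gamma(E')$ be the trace of the product of the transfer operators around $\gamma$. In Eq. (17) we may replace $\Theta$ by any smooth step $\Theta(z)$ from 0 to 1, because the difference is a cutoff whose commutator contributes zero trace. Since $\int\Theta'(z)\,dz=1$, the commutator then acts as $i\hbar\,\partial_{E'}$ on the symbol $g(E')e^{-iE't/N\hbar}$ of $W$. An integration by parts gives

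$$\operatorname{Tr}\,g^N(H)U(t)\equiv\sum_\gamma\frac1{2\pi i\,r_\gamma}\int g^N(E')\,e^{-iE't/\hbar}\,\frac{dt_\gamma}{dE'}\,dE'. \tag{18}$$

For an orbit without vertices, $t_\gamma$ is the usual Gutzwiller weight [23]. For an orbit with vertices, each term (15) has rank one. The trace is then a sum of products over the legs. On each leg we take the WKB wave $\hbar^2\hat F_1G_f$ leaving one vertex, propagate it, apply the next $\hat F_2$, and evaluate at the next vertex.

Since $J_i\neq0$, the wave has no caustic at that vertex. The factor for the leg thus has an expansion in integer powers of $\hbar$, involving derivatives of $F_1$ and $F_2$ at the angles of the orbit. Its first term is $\hbar^2F_1F_2$ times the semiclassical Green function of the leg. Inserting Eq. (14), we arrive at the main result.

*Let $\varphi\in C_0^\infty(0,\infty)$ and $\hat\varphi(x)=\int\varphi(t)e^{-itx}dt$. Suppose that the closed rays of energy $E$ with periods in $\operatorname{supp}\varphi$ are regular and finite in number. Then*

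$$\sum_j\hat\varphi\Big(\frac{E_j-E}\hbar\Big)\equiv\sum_\gamma\int\hat\varphi\Big(\frac{E'-E}\hbar\Big)\rho_\gamma(E')\,dE',\qquad \rho_\gamma=\frac1{\pi r_\gamma}\operatorname{Im}\frac{dt_\gamma}{dE'}, \tag{19}$$

*where $E_j$ are the eigenvalues and the integral runs over a small neighbourhood of $E$. An orbit with $n\ge1$ diffractions has*

$$t_\gamma\sim\Big(\frac\hbar{8\pi}\Big)^{n/2}\frac{e^{i(S_\gamma/\hbar-\sigma_\gamma\pi/2-3n\pi/4)}}{\prod_ip_i\sqrt{J_i}}\;\sum_{j\ge0}c_j\,\hbar^{j/q}, \tag{20}$$

*with coefficients $c_j$ smooth in the energy, and*

$$\sum_{j<q}c_j\,\hbar^{j/q}=\prod_{i=1}^nd(\theta_i,\theta_i';\hbar)+O(\hbar). \tag{21}$$

Here $S_\gamma$ is the action. The index $\sigma_\gamma$ counts the caustics on the legs, plus two for each Dirichlet reflection. The term $c_0$ is the formula of Ref. [6]. Equation (21) shows that every correction larger than $\hbar$ comes from the vertices alone.

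For a billiard we put $E=1$ and $\hbar=1/k$, and Eq. (18) gives the analogue of Eq. (19) for $\sum_j\hat\varphi(k_j-k)$. The support of $\varphi$ now selects the lengths $L_\gamma$. The density in $k$ is

$$\rho_\gamma(k)=\frac{L_\gamma}{\pi r_\gamma}\operatorname{Re}\left\{e^{i(kL_\gamma-\sigma_\gamma\pi/2-3n\pi/4)}\prod_{i=1}^n\frac{d(\theta_i,\theta'_i)}{\sqrt{8\pi kJ_i}}\right\}+O(k^{-n/2-1}). \tag{22}$$

## III. The Cardioid Billiard

The cardioid is $r=1+\cos\theta$, with the cusp at the origin, and we impose Dirichlet conditions. We first calculate $d_1$, then find all the short closed rays, and finally separate the two parities.

### A. Diffraction at a Cusp

Consider any Dirichlet billiard with a vertex having $q=2$ and

$$\theta_\pm=\pm(\pi-\beta_\pm r^{1/2})+O(r).$$

The cardioid has $\beta_\pm=\sqrt2$. We write $d=d_0+d_1k^{-1/2}+O(1/k)$, where $d_0=\sec\frac{\theta-\theta'}2+\sec\frac{\theta+\theta'}2$.

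To find $d_1$, take the auxiliary faces $\theta_\pm=\pm(\pi-\epsilon\beta_\pm r^{1/2}\kappa(r))$. The cutoff $\kappa$ equals 1 near 0 and is supported where $u_\theta\equiv\psi_\theta$ at $\epsilon=0$. We also require $\int r^{3/2}\kappa\,dr=0$, so that Eq. (2) is the identity beyond its support. The proof of Eq. (13) applies to these faces. A bounded number of changes of scale moves the region $\kappa\neq1$ beyond $|Y|=R$. Hence the function $f$ for the auxiliary faces satisfies $\partial_\epsilon f(1/k,0)\equiv d_1k^{-1/2}$.

On the other hand, Eq. (12) gives

$$f(h,\epsilon)-f(h,0)\equiv h^{-2}(H_\epsilon-H_0)\big[u^0_\theta,u^\epsilon_{\theta'}\big],$$

where the bracket denotes the bilinear form. The terms containing $v_\theta$ and $v_{\theta'}$ are negligible by their confinement. We differentiate at $\epsilon=0$ and integrate by parts, which yields Hadamard's boundary integral. The tip contributes nothing, since the displacement is $O(r^{3/2})$ and $\nabla\psi=O(r^{-1/2})$. After rescaling to unit wavenumber,

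$$d_1=\sum_\pm\beta_\pm\lim_{k\to\infty}\int_0^\infty r^{3/2}\kappa(r/k)\,\partial_n\psi_\theta\,\partial_n\psi_{\theta'}\,dr, \tag{23}$$

with normal derivatives taken on the face $\pm\pi$.

Introduce

$$s=\sin\tfrac\theta2,\qquad c=\cos\tfrac\theta2,\qquad D=\tfrac12(\cos\theta+\cos\theta')=1-s^2-s'^2,$$

and similarly $s'$ and $c'$. The optical boundaries are the zeros of $D$. Sommerfeld's solution at the point $(r,\vartheta)$ is $\psi_\theta=Z(\vartheta-\theta)-Z(\vartheta+\theta-2\pi)$, where

$$Z(\vartheta)=e^{-ir\cos\vartheta}\,\Phi\big(\sqrt{2r}\cos\tfrac\vartheta2\big),\qquad \Phi(x)=\frac{e^{-i\pi/4}}{\sqrt\pi}\int_{-\infty}^xe^{i\tau^2}d\tau .$$

On the upper face this gives

$$\partial_n\psi_\theta=-\frac2r\,\partial_\theta\Big[e^{ir\cos\theta}\,\Phi\big(\sqrt{2r}\,s\big)\Big]. \tag{24}$$

At large $r$ the integrand of Eq. (23) is a sum of symbols oscillating with the nonzero frequencies $2D$, $1+\cos\theta$, $1+\cos\theta'$ and 2. The limit therefore equals the Abel sum. For the upper face it is

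$$4\,\partial_\theta\partial_{\theta'}\int_0^\infty r^{-1/2}e^{2i(D+i0)r}\,\Phi(\sqrt{2r}\,s)\,\Phi(\sqrt{2r}\,s')\,dr .$$

For $D>0$ we rotate the contour to $r=i\tau^2/2$, obtaining

$$\sqrt2\,e^{i\pi/4}\,\partial_\theta\partial_{\theta'}\int_0^\infty e^{-D\tau^2}(1+\operatorname{erf}s\tau)(1+\operatorname{erf}s'\tau)\,d\tau .$$

The integral is elementary, as one sees by differentiating in $s$ and $s'$ at fixed $D$. The lower face follows by reflection. The result is

$$d_1=\sqrt{\frac2\pi}\,e^{i\pi/4}\,\partial_\theta\partial_{\theta'}\big[\beta_+\mathcal N(s,s')+\beta_-\mathcal N(-s,-s')\big], \tag{25}$$

$$\mathcal N(s,s')=\frac1{\sqrt D}\Big(\frac\pi2+\arctan\frac s{\sqrt D}+\arctan\frac{s'}{\sqrt D}+\arctan\frac{ss'}{\sqrt D}\Big). \tag{26}$$

For $D<0$ we continue from $\operatorname{Im}D>0$. This means $\sqrt D=i\sqrt{|D|}$ and $\arctan(x/\sqrt D)=\frac\pi2\operatorname{sgn}x-i\operatorname{artanh}(\sqrt{|D|}/x)$.

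For the cardioid, carrying out the derivatives gives

$$d_1=\frac{e^{i\pi/4}}{\sqrt\pi}\left[\frac{3\sin\theta\sin\theta'}{4D^{5/2}}\Big(\frac\pi2+\arctan\frac{ss'}{\sqrt D}\Big)+\frac{3c^2c'^2-D-D^2}{cc'D^2}\right]. \tag{27}$$

In particular $d_1(0,0)=e^{i\pi/4}/\sqrt\pi$. While $d_0$ is even in each angle, $d_1$ has the odd part

$$d_1^{\rm odd}=\frac{3\sqrt\pi}8\,e^{i\pi/4}\,\frac{\sin\theta\sin\theta'}{D^{5/2}}. \tag{28}$$

This part belongs to the half cardioid, whose boundary has a Hölder singularity of the general kind treated formally in Ref. [18]. As a check, using plane waves reflected from a straight wall in Eq. (23) gives twice Eq. (28), as the method of images requires.

### B. Classical Mechanics

To apply Eq. (19) we must know every closed ray of the lengths in question. For the symmetry decomposition we also need the *twisted* rays, which close after reflection in the axis. We use the fact that orbits of the cardioid maximise length [24], in a global form based on Wojtkowski's convexity condition [25].

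The arc length is $v=4\sin(\theta/2)$, so $r=2-v^2/8$. The radius of curvature is $\frac43\cos(\theta/2)$. Consider a chord of length $\ell$ with ends $\theta_{1,2}=\mu\pm\omega$, where $0<\omega<\pi/2$. Let $\delta_i$ be the radius of curvature times the cosine of the angle of incidence at each end. Then

$$\ell^2=4\sin^2\omega\,(1+2\cos\omega\cos\mu+\cos^2\omega),$$

$$\ell(\delta_1+\delta_2)=\tfrac83\sin^2\omega\,(1+3\cos\omega\cos\mu+2\cos^2\omega),$$

and hence

$$\ell\,(\ell-\delta_1-\delta_2)=\tfrac43\sin^4\omega>0 . \tag{29}$$

Up to a rescaling of the variables, the Hessian of $\ell$ in $(v_1,v_2)$ is $(x_1+x_2)^2/\ell-x_1^2/\delta_1-x_2^2/\delta_2$. It is negative by Eq. (29) and the Cauchy–Schwarz inequality.

For $\omega\ge\pi/2$ we define $\ell=r_1+r_2$, the length of the path through the cusp. This is also concave, and it joins the chord length with a continuous derivative. So $\ell$ is concave on the whole triangle $v_1\ge v_2$.

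A ray is a critical point of its length. It is therefore a longest polygon among those with the same signs of $v_{i+1}-v_i$, where we allow consecutive points to coincide. Any such polygon gives a lower bound for the length of the ray. Below we specify polygons by their polar angles.

**Legs from the cusp to the cusp.** With one reflection there is only the axial leg, of length 4. With two, strict concavity leaves only the triangle $(\pi/4,-\pi/4)$ and its reverse, of length

$$L_\triangle=3+2\sqrt2=5.828\ldots$$

With more reflections we compare with $(\pi/4,0,-\pi/4)$, with $(\pi/4,-\pi/4,\pi/4)$, or with their mirror images. All are longer than 6.3. A leg might have infinitely many reflections accumulating at the cusp. In that case we fix reflection points close to its ends and use the first of these polygons. The gliding leg has length 8.

**Closed rays missing the cusp.** Two reflections give the vertical orbit, of length $3\sqrt3$. With more, we compare with the triangle $(-\pi/3,0,\pi/3)$, of perimeter $3\sqrt3/2+\sqrt{13}>6.2$.

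**Twisted rays missing the cusp.** One reflection gives length $3\sqrt3/2$. Two give the path $(-\theta_*,0,\theta_*)$ with $\cos\theta_*=-1/3$, of length $8/\sqrt3$. With more, we keep three steps and collapse the others. Up to a shift their signs are $+-+$ or $+++$. The first pattern allows three crossings of the vertical chord, of total length $9\sqrt3/2$. The second allows $(-3\pi/4,-\pi/4,\pi/4,3\pi/4)$, of length $2\sqrt3+1+\sqrt2>5.87$.

Thus the only lengths below 5.87 are $3\sqrt3/2$, $4$, $8/\sqrt3$, $3\sqrt3$ and $L_\triangle$. The lengths 4 and $L_\triangle$ belong only to the two cusp orbits, called 1a′ and 2a′ in Ref. [6].

At each of their reflections the wall acts as a lens of power $3/r$. A fan of unit angular width along the axis has successive widths $2$ and $-2$. Along the triangle the widths are $r$, $(1-2\sqrt2)r$ and $(4\sqrt2-4)r=2\sqrt2$. Both orbits are therefore regular, with

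$$J=2,\ \ \sigma=3\quad\text{(axis)},\qquad J=2\sqrt2,\ \ \sigma=6\quad\text{(triangle)}.$$

### C. Symmetry Decomposition

Let $P$ be the reflection in the axis. The even and odd traces are $\frac12\operatorname{Tr}(1\pm P)U(t)$. The argument of Section II D applies to $\operatorname{Tr}PU(t)$ if we use a symmetric partition, words with $w_{j+N}=Pw_j$, and their $2N$ shifts. The sum then runs over twisted rays, with $P$ included in the product of transfer operators. The number $r_\gamma$ remains the ratio of $T$ to the primitive period in the full domain.

The axial orbit occurs once in each trace. The reflection replaces $d(\theta,\theta')$ by $d(-\theta,\theta')$. So the even and odd spectra see exactly the even and odd parts of $d$.

The triangle occurs in the ordinary trace with two orientations, each with the constant $d(\pi/4,-\pi/4)$. It occurs once in the twisted trace, with $r_\gamma=1/2$ and the constant $d(\pi/4,\pi/4)$. Its net constant in the odd spectrum is therefore $-2d^{\rm odd}(\pi/4,\pi/4)$. As found in Ref. [6], this vanishes if only $d_0$ is kept.

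## IV. Diffractive Peaks of the Two Spectra

Let $\varphi$ be supported close to 4 or to $L_\triangle$. By Section III B the hypotheses of the trace formula hold. The sum $\sum_j\hat\varphi(k_j-k)$ over the exact levels of either parity thus equals the same smoothing of a single orbit term, up to $O(k^{-\infty})$.

For the axial orbit the factor supplied by the leg is

$$G_{\rm leg}=\frac{e^{i(4k-\pi/4)}}{4\sqrt{\pi k}},$$

and $d(0,0)=2+e^{i\pi/4}/\sqrt{\pi k}+O(1/k)$. In the even spectrum we obtain

$$\rho_+(k)=\frac{2\cos(4k-\pi/4)}{\pi^{3/2}k^{1/2}}+\frac{\cos4k}{\pi^2k}+O(k^{-3/2}). \tag{30}$$

The second term multiplies the height of the peak by $1+(8\pi k)^{-1/2}+O(1/k)$. Bruus and Whelan [6] found this peak higher than their prediction, by a few percent. They compared windows with mean wavenumbers 14.17 and 26.24, and found the discrepancy about 50% larger in the first. At these wavenumbers our correction is 5.3% and 3.9%, a ratio of 1.36. The sign, size and trend agree. A closer comparison would require the $1/k$ term.

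For the triangle $D=2^{-1/2}$. Equations (22) and (28) give, in the odd spectrum,

$$\rho_-(k)=\frac{3L_\triangle}{16\pi k}\,\sin(kL_\triangle)+O(k^{-3/2}). \tag{31}$$

The axial orbit is more delicate, because the odd part of $d$ vanishes at $\theta=\theta'=0$. Near that point it is $\sin\theta\sin\theta'$ times a smooth function. The value of this function at the origin is $\Gamma+O(1/k)$, where $\Gamma=\frac38\sqrt\pi\,e^{i\pi/4}k^{-1/2}$.

In Eq. (15), $\sin\theta'$ acts as $(i/k)\partial_x$ on the transverse coordinate $x$ of the arrival point. Likewise $\sin\theta$ acts as $(i/k)\partial_{x'}$ on that of the source point. The length of the reflected path between these points is

$$4+\tfrac14(x^2+x'^2)+\tfrac14(x+x')^2+\cdots,$$

whose mixed derivative is $1/2$. To leading order,

$$t_\gamma=-\frac{\Gamma}{k^2}\,\partial_x\partial_{x'}G_{\rm leg}=-\frac{i\Gamma}{2k}\,G_{\rm leg}=-\frac{3i}{64k^2}\,e^{4ik}.$$

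The odd spectrum therefore also contains the term

$$\rho_-(k)=\frac{3\sin4k}{16\pi k^2}+O(k^{-5/2}). \tag{32}$$

Equations (31) and (32) prove that the wave trace of the half cardioid is singular at both diffractive lengths. The order $1/k$ in Eq. (31) is the one anticipated in Ref. [6] from the discontinuity of the curvature.

## V. Conclusion

We have proved a diffractive trace formula to all orders for curved corners and inward cusps, in a smooth potential and with any number of diffractions. The proof rests on the independence of the diffraction constant from the scale on which it is measured. This gives the expansion in powers of $\hbar^{1/q}$ and excludes logarithms.

For a semicubical cusp the first correction is elementary. In the cardioid it is of relative order $k^{-1/2}$, so it is larger than the usual $1/k$ corrections from the smooth walls. It also removes the cancellation of diffractive orbits in the odd spectrum.

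The formula does not cover orbits on an optical boundary, orbits tangent to a face, conjugate vertices, or vertices of zero angle. Nor are the estimates uniform as these cases are approached. In particular we do not account for the large discrepancy near length 7.5 reported in Ref. [6], which involves orbits close to an optical boundary or to the faces. Near a reflection boundary Eq. (27) gives $d_1/d_0\sim D^{-3/2}$. This suggests a transition region of angular width $k^{-1/3}$, wider than the usual Fresnel region, but we have not constructed a uniform approximation there.
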